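# Completeness of the known integrable cases of a unified nonlinear oscillator outside finitely many resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the oscillator $\ddot x+(k_1x^q+k_2)\dot x+k_3x^{2q+1}+k_4x^{q+1}+\lambda_1x=0$ with $q$ a positive integer and $k_3\ne0$. Chandrasekar, Pandey, Senthilvelan and Lakshmanan found integrable cases by an ansatz and asked whether there are others. The existing classification omits all resonant values of $k_1^2/k_3$, which are dense in two real half-lines. We show that, outside an explicit set of at most 337 values of this ratio, the equation has a Liouvillian first integral only in three known families. No bound on the degree of the integrating factor is assumed. At one excluded value we exhibit, for every $q$, infinitely many integrable equations missing from the original list.

## I. INTRODUCTION

### A. Overview of the problem

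Chandrasekar, Pandey, Senthilvelan and Lakshmanan [1] examined the Liénard equation

$$\ddot x+(k_1x^q+k_2)\dot x+k_3x^{2q+1}+k_4x^{q+1}+\lambda_1x=0, \tag{1}$$

which contains the force-free Helmholtz, Duffing and Duffing–van der Pol oscillators and the modified Emden hierarchy. Using the extended Prelle–Singer procedure, they found five integrable families for arbitrary $q$. Their integrating factors came from an ansatz, and they left open whether the list is complete.

Throughout, $q$ is a positive integer, the coefficients are complex, and $k_3\ne0$. Put $Q=q+1$, and let $\alpha_1,\alpha_2$ be the roots of $Q\alpha^2+k_1\alpha+k_3=0$. The trajectories with $\dot x\sim\alpha_ix^Q$ have Fuchs indices

$$p_1=Q(1-\alpha_2/\alpha_1),\qquad p_2=Q(1-\alpha_1/\alpha_2).$$

These satisfy $k_1^2/k_3=(2Q-p_i)^2/(Q-p_i)$ and, when nonzero, $1/p_1+1/p_2=1/Q$. The equation is called *resonant* if an index is a positive rational number. The resonant values of $k_1^2/k_3$ are dense in $(-\infty,0]\cup[4Q,\infty)$.

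The strongest general result is due to Demina [2]. She classified the Liouvillian integrable polynomial Liénard equations that are not resonant, and posed the resonant case as an open problem. Particular resonant equations of low degree were studied by Demina and Sinelshchikov [3]. At a resonance the expansions at infinity contain a free constant, so they no longer bound the degree of an invariant curve. When $p_1=q/n$, this constant already enters the cofactor.

### B. Results

Define the finite set

$$\mathcal E_q=\{0\}\cup\{a/b:\ a,b\in\mathbb Z_{>0},\ a<5Q/q,\ b\le 12a\}.$$

It has at most 337 elements, and 121 when $q\ge5$.

**Theorem 1.** *Suppose that neither $p_1/q$ nor $p_2/q$ lies in $\mathcal E_q$. Then Eq. (1) has a Liouvillian first integral $I(x,\dot x)$ if and only if one of the following holds:*

$$\begin{aligned}
&\text{(I)}&& k_1=k_2=0;\\
&\text{(II)}&& k_1\neq0,\quad k_4=\frac{(q+2)k_2k_3}{k_1},\quad \lambda_1=\frac{Qk_2^2k_3}{k_1^2};\\
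&\text{(III)}&& k_4=\frac{k_1k_2}{q+2},\quad \lambda_1=\frac{Qk_2^2}{(q+2)^2}.
\end{aligned}$$

*For $q=1$ the origin may first be moved to another equilibrium. The same restrictions are necessary for a first integral $e^{\kappa t}e^{R}\prod F_j^{\gamma_j}$, with $\kappa\ne0$, $R$ rational and $F_j$ polynomial in $(x,\dot x)$.*

Families (I) and (II) are the conservative cases of [1], and (III) is its case (iv). The theorem reduces the unresolved ratios $k_1^2/k_3$ from an infinite set to a finite one. In particular it covers $p_1=q/n$ for every $n\ge13$.

Some exceptions are necessary. Smith's family [4], rederived in [1], has $p_1=q$. The following proposition gives exceptions at $p_1=q/2$ that are not in [1].

**Proposition 2.** *For $\alpha\beta\ne0$ and $j=1,2,\dots$, the equation*

$$\ddot x-\tfrac12\big[(3q+4)\alpha x^q+(q+4)\beta\big]\dot x+\tfrac{q+2}{2}\,x(\alpha x^q+\beta)^2+\frac{q^2\alpha\beta}{4j\,[2j(q+2)-q]}\,x^{q+1}=0 \tag{2}$$

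*has a Liouvillian first integral and satisfies none of (I)–(III).*

Section II sets up the problem and integrates the three families. Section III treats indices for which $p_i/q$ is not a positive fraction with a small numerator. Section IV, the main part, treats every rational index in $(0,q/12)$. Section V proves Proposition 2, and Sec. VI states what remains open.

## II. INTEGRATING FACTORS AND INVARIANT CURVES

### A. The setting

Put

$$y=\dot x,\quad u=x^q,\quad f=k_1u+k_2,\quad g=x(k_3u^2+k_4u+\lambda_1),\quad X=y\partial_x-(fy+g)\partial_y .$$

Family (I) has the energy integral, so we assume $f\ne0$. We also assume $\alpha_1\ne\alpha_2$, since $0\in\mathcal E_q$.

By Singer's theorem [5], a Liouvillian first integral exists if and only if some closed rational 1-form takes the value $\operatorname{div}X=-f$ on $X$. A time-dependent integral as in Theorem 1 gives such a form with value $-\kappa$. In either case we have a closed rational form $\eta$ with

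$$\eta(X)=L,\qquad L=-f\ \text{ or }\ L\in\mathbb C\setminus\{0\}. \tag{3}$$

The group $G$ of maps $(x,y)\mapsto(\zeta x,\zeta y)$, $\zeta^q=1$, preserves $X$. After averaging, $\eta$ is $G$-invariant.

By a *curve* we mean the $G$-orbit of an irreducible invariant algebraic curve in $\mathbb C^2$. It has a reduced equation $F=0$ and a cofactor $K_F=XF/F$. We can write [6]

$$\eta=\sum_j\gamma_j\,\frac{dF_j}{F_j}+dR, \tag{4}$$

where the $F_j$ define curves and $R$ is a $G$-invariant rational function with poles only on curves.

As in [2], we describe curves by their Puiseux roots. Comparing top powers of $y$ in $XF=K_FF$ shows that $F$ can be taken monic in $y$, of degree $N_F$. Its roots solve

$$YY'+fY+g=0. \tag{5}$$

For two solutions $Y,\tilde Y$ of (5),

$$X(y-Y)=K_Y\,(y-Y),\qquad K_Y=-f-Y'=\frac gY,\qquad \frac{(Y-\tilde Y)'}{Y-\tilde Y}=\frac{g}{Y\tilde Y}. \tag{6}$$

Every Puiseux solution at $x=\infty$ begins with $\alpha_1x^Q$ or $\alpha_2x^Q$. Hence all cofactors of curves lie in $\mathcal A=\mathbb C+\mathbb Cu$.

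Put $z=1/u$ and $\xi=y/x^Q$. Then

$$zX=X_0+O(z),\qquad X_0=-q\xi z\,\partial_z-Q(\xi-\alpha_1)(\xi-\alpha_2)\,\partial_\xi . \tag{7}$$

In a formal solution $Y_i=x^Q(\alpha_i+c_1z+c_2z^2+\cdots)$, the coefficient $c_k$ is fixed by a linear equation in which it is multiplied by $\alpha_i(p_i-kq)$. We write $K_i=-f-Y_i'$.

### B. Polynomial solutions

**Lemma 1.** *Suppose that (5) has polynomial solutions $P_1,P_2$ of the forms $Y_1,Y_2$. Then (II) or (III) holds, after a translation if $q=1$. The same is true if one such solution $P$ exists and $P'$ is a multiple of $f$.*

*Proof.* Put $D=P_1-P_2$. Subtracting the two equations gives $P_1D'=-(P_2'+f)D$, so every root of $D$ is a root of both $P_i$. If $q=1$, move a root of $D$ to the origin. Now $P_i=x(\alpha_iu+\beta_i)$, and there are two possibilities.

If $\beta_1\ne\beta_2$, then $D$ has simple roots and both $P_i$ are multiples of $D$. This gives $f=-(P_1+P_2)'$ and $g=P_1P_2'$, which is (II).

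If $\beta_1=\beta_2=\beta$, then $f=-Q(\alpha_1+\alpha_2)u-(q+2)\beta$ and $g=Qx(\alpha_1u+\beta)(\alpha_2u+\beta)$, which is (III).

Finally, if $f=cP'$, then $-(1+c)P$ is a second solution. ∎

These formulas prove the sufficiency in Theorem 1. By (6), an inverse integrating factor is $(y-P_1)(y-P_2)$ in case (II), and $\prod_i(y-P_i)^{1-q/p_i}$ in case (III).

If $S\pm\sqrt\Delta$ both solve (5), subtraction gives

$$S\Delta'+2(S'+f)\Delta=0. \tag{8}$$

**Lemma 2.** *Let polynomials $S,\Delta$ satisfy (8), with $\deg\Delta=2Q$ and $S'=cf$. Then $\Delta$ is a square.*

*Proof.* Degrees exclude $c=0$. Thus $\Delta$ is a constant times a power of $S$. Since $\deg S$ is $1$ or $Q$, the exponent is $2Q$ or $2$. ∎

## III. THE CASE WITHOUT A SMALL NUMERATOR

Let $\nu$ be the least integer with $\nu q\ge5Q$. In this section we assume

$$kq/p_i\notin\mathbb Z_{>0}\qquad(i=1,2;\ \ 1\le k<\nu). \tag{9}$$

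Truncate $Y_i$ after $c_{\nu-1}$. It then solves (5) with error $O(x^{2Q-1-\nu q})$.

### A. A relation between the formal cofactors

**Lemma 3.** *If (3) holds, there are $(n_1,n_2)\ne(0,0)$ and $L_0\in\mathbb Cf\cup\mathbb C$ such that*

$$n_1K_1+n_2K_2=L_0+O(uz^\nu). \tag{10}$$

*Proof.* Since $\eta$ is closed and $G$-invariant, it has an expansion

$$\eta=\gamma\,\frac{dz}{z}+\eta_0(\xi)\,d\xi+d\sum_{k\ne0}z^kr_k(\xi)$$

with rational coefficients and finitely many negative $k$.

Suppose first that no negative $k$ occurs. By (7), the leading order of (3) gives

$$\eta_0=\frac{n_1}{\xi-\alpha_1}+\frac{n_2}{\xi-\alpha_2},\qquad Q(n_1+n_2)=-q\gamma .$$

Therefore $\eta-\sum_i n_i\,d\log(y-Y_i)=d\sum_{k\ge1}z^kw_k(\xi)$ with rational $w_k$. Its value on $X$ is

$$L-n_1K_1-n_2K_2+O(uz^\nu)=u\sum_{k<\nu}e_kz^k+O(uz^\nu),$$

where the $e_k$ are constants and $e_0=0$. If $1\le k<\nu$ and the earlier $w$'s vanish, then

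$$-kq\,\xi w_k-Q(\xi-\alpha_1)(\xi-\alpha_2)w_k'=e_k .$$

A pole of $w_k$ could lie only at some $\alpha_i$, and its order would be $kq/p_i$. This is excluded by (9). A nonzero polynomial $w_k$ of degree $j$ makes the left side a polynomial of degree $j+1$. Hence $w_k=e_k=0$. This proves (10) with $L_0=L$, and $L\ne0$ forces $(n_1,n_2)\ne(0,0)$.

Now suppose that the lowest exponent is $-k<0$. Then $X_0(z^{-k}r_{-k})=0$, so $r_{-k}$ is a multiple of $\prod_i(\xi-\alpha_i)^{kq/p_i}$. The two exponents are integers with positive sum, so $k\ge\nu$ by (9).

Let $R_-$ be the polar part of $\sum z^jr_j$. Then $XR_-=O(u)$, so $dR_-/R_-$ takes the value $O(uz^\nu)$ on $X$. The first argument applies to this form. It gives (10) with $L_0=0$ and $n_1+n_2\ne0$. ∎

### B. Reduction to polynomial solutions

Say that an expression is *polynomial in weight $j$* if it differs from a polynomial by $O(x^{jQ-\nu q})$. Put $s_j=n_1Y_1^j+n_2Y_2^j$. By (10) and (5),

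$$s_1'=-s_0f-L_0+O(x^{q-\nu q}),\qquad s_j'=-j(fs_{j-1}+gs_{j-2})+O(x^{jQ-1-\nu q})\quad(j\ge2).$$

So each $s_j$ is polynomial in weight $j$. With $D=Y_1-Y_2$ we have

$$s_0s_2-s_1^2=n_1n_2D^2,\qquad s_0^2s_3-3s_0s_1s_2+2s_1^3=n_1n_2(n_2-n_1)D^3. \tag{11}$$

If $L_0$ is constant, the leading term of (10) gives $n_1\alpha_2+n_2\alpha_1=0$. Then $n_1n_2\ne0$, and $n_1=n_2$ forces $k_1=0$, so that $f$ is constant. Hence $L_0\in\mathbb Cf$ in the first two cases below.

**Case (i): $n_1n_2=0$.** One $Y_i$ agrees in weight 1 with a polynomial $P$. Since $PP'+fP+g=O(x^{2Q-1-\nu q})$, this polynomial solves (5). By (10), $P'$ is a multiple of $f$, and Lemma 1 applies.

**Case (ii): $n_1=n_2$.** Here $(Y_1+Y_2)/2$ and $D^2$ agree with polynomials $S$ and $\Delta$ in weights 1 and 2, and $S'\in\mathbb Cf$. Equation (8) holds with error $O(x^{3Q-1-\nu q})$, hence exactly. By Lemma 2, $\Delta$ is a square.

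**Case (iii): $n_1n_2(n_1-n_2)\ne0$.** By (11), $D^2$ and $D^3$ agree with polynomials $\Delta$ and $\Theta$ in weights 2 and 3. Thus $\deg(\Delta^3-\Theta^2)\le6Q-\nu q\le Q$. Davenport's theorem [7] says that a nonzero $\Delta^3-\Theta^2$ has degree at least $\frac12\deg\Delta+1=Q+1$. So $\Delta^3=\Theta^2$, and $\Delta$ is again a square.

In cases (ii) and (iii), $D$ therefore agrees in weight 1 with a polynomial $D_0$. Subtracting the equations for $Y_1$ and $Y_2$ shows that $D(Y_1+Y_2)/2$ agrees in weight 2 with a polynomial $T$. Substitute $T/D_0\pm D_0/2$ in (5) and multiply by $D_0^3$. The result is a polynomial that is $O(x^{5Q-1-\nu q})$, so it vanishes. A rational solution of (5) has no finite pole, so Lemma 1 applies.

This proves the necessity in Theorem 1 under (9).

## IV. THE CASE OF A SMALL RATIONAL INDEX

If (9) fails and the indices are not exceptional, we may number them so that

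$$p_1/q=a/b\ \text{ in lowest terms},\qquad 0<p_1<q/12 .$$

Then $b\ge13$, $-q/11<p_2<0$ and $k_1\ne0$. We assume that the equation is in none of the families of Theorem 1, and derive a contradiction from (3).

### A. Curves and equilibria

The field $zX$ has singular points $A_i=(0,\alpha_i)$ with eigenvalue ratios $p_i/q$. The point $A_2$ is a saddle. The point $A_1$ is linearizable, since the invariance of $z=0$ removes the only possible resonant term.

The full series $Y_1,Y_2$ now solve (5). By (6), the remaining Puiseux solutions at infinity, of which there are infinitely many, have the form $Y_1+cx^{Q-p_1}+\cdots$ with $c\ne0$. The roots of a curve, divided by $x^Q$, are permuted by the Galois group of $\mathbb C((z))$. A curve with one such root therefore has $N_F\ge b\ge13$, and we call it *large*.

Any other curve is *small*. It is a *line* $y=P(x)$ with $P=Y_1$ or $Y_2$, or an irreducible *conic* $(y-S)^2=\Delta$. These names refer to the degree in $y$.

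If $F$ has $N_i$ roots beginning with $\alpha_ix^Q$, define its *weight* by $d_F=N_1(Q-p_1)+N_2Q$. Then

$$K_F=\alpha_1d_F\,u+\text{const},\qquad -f=\alpha_1(2Q-p_1)\,u-k_2. \tag{12}$$

Small curves have $d_F\le2Q-p_1$, and large ones have $d_F\ge13(Q-p_1)>11Q$. We need four facts.

**(F1)** *There is at most one small curve, and its cofactor is not a multiple of $f$.* This follows from Lemmas 1 and 2.

**(F2)** *If a $G$-invariant rational function has order $k\ne0$ along $y=Y_i$, and its derivative along $X$ has larger order, then $|k|\ge12$.* Indeed, its leading coefficient $\phi(x)$ satisfies $Y_i\phi'+kK_i\phi=0$, so $\phi$ has degree $-k(Q-p_i)$. Invariance requires this degree to be congruent to $-k$ modulo $q$. Thus $kp_i/q\in\mathbb Z$.

**(F3)** Call an equilibrium a *node* if it is linearizable with positive rational eigenvalue ratio. *Through any other point of $y=0$ pass at most two Puiseux solutions, and their leading terms differ.*

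This is standard for regular points and for equilibria with a nonzero eigenvalue. At a nilpotent equilibrium $x_0$, let $i$ and $j$ be the orders of $f$ and $g$. Then $j<2i+1$, because the only alternative is $k_2=k_4=\lambda_1=0$, which belongs to (III). The only balance in (5) is then $Y\sim\pm c(x-x_0)^{(j+1)/2}$. By (6), each sign gives at most one solution.

**(F4)** *In (4), $XR$ is a constant, and it is zero if there is a node.* We know that $XR\in\mathcal A$. Along a solution $Y$ outside the poles of $R$, the series $XR/Y$ is a derivative and has no residue. Apply this at infinity and at the node.

If $L$ in (3) is a nonzero constant, then $\eta$ has a pole, since $X$ vanishes at the origin. So a curve exists, and by (12) its cofactor and $L$ span $\mathcal A$. We may therefore take $L=-f$ from now on.

### B. The small curve

Let $\Gamma$ be the small curve, if it exists, and let $K$ be its cofactor. Regard $Y=y|_\Gamma$ as a function on $\Gamma$, and put

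$$\mathcal Lh=Yh'+(K_Y-Y')h .$$

At an equilibrium where $Y$ has a simple zero, $\rho=K_Y/Y'$ is the ratio of the transverse to the tangential eigenvalue.

**Lemma 4.** *A conic passes through a node. Moreover, one of the following holds.*

*(A) Every curve other than $\Gamma$ has a cofactor proportional to $f+2K$. If $\Gamma$ is a line, every $h\in\mathbb C(u)$ with $\mathcal Lh\in\mathcal A$ is constant.*

*(B) $\Gamma$ is a line through a node and through a saddle with $\rho\le-9/11$.*

*Proof.* For another curve $F$, the function $h=YF_y/F|_\Gamma$ is rational and $G$-invariant. Expanding $X\log F=K_F$ to first order in $y-Y$ gives $\mathcal Lh=-K_F$.

Leading terms restrict the poles of a $G$-invariant rational solution of $\mathcal Lh\in\mathcal A$. A pole of order $j$ in $z$ at infinity needs $jq=p_i$, which is impossible. A pole of order $j$ at a simple zero of $Y$ needs $\rho=1+j$.

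*Lines.* After a translation if $q=1$, we have $P=x(\alpha u+\beta)$, $g=PK$ and $\mathcal L1=f+2K$. So (A) holds unless $h$ can have a finite pole. If $\beta=0$, then $K(0)\ne0$ because (III) is excluded, and no pole is possible.

Let $\beta\ne0$. Write $\rho_0$ for the ratio at the origin and $\rho_1$ for the ratio at the other roots of $P$. The residues of $K/P$ give

$$\rho_0+q\rho_1=Q-p,\qquad p\in\{p_1,p_2\}.$$

A pole requires $\rho_0=1+qj$ or $\rho_1=1+j$ with $j\ge1$. The corresponding equilibrium is a node, since the invariance of $\Gamma$ removes its resonant term.

The value $\rho_0=Q$ gives (III). For $q=1$, so does $\rho_1=2$ after a translation. In the remaining cases $|p|<q/11$ gives $\rho_1\le-10/11$ or $\rho_0\le-9/11$, respectively. This is (B).

*Conics.* By (8), every root of $\Delta$ is a root of $S$. After a translation if $q=1$, write $S=xs$ with $s=\alpha u+\beta$. The polynomial $\Delta$ has degree $2Q$, is not a square, and lies in $x^2\mathbb C[u,u^{-1}]$. Hence $\beta\ne0$ and

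$$\Delta=c\,x^{q+2}s,\qquad\text{or}\qquad q=2,\ \ \Delta=c\,s^3 ,$$

again up to a translation if $q=1$.

Put $\tau=S/\sqrt\Delta$, so that $Y=\sqrt\Delta\,(1+\tau)$. Since $\tau^2$ is a Möbius function of $u$, the function $\tau$ is a coordinate on the normalization of $\Gamma/G$. The points at infinity are $\tau=\pm\tau_\infty$, where $\tau_\infty=(2Q-p_1)/p_1$. The equilibria on $\Gamma$ are $\tau=-1$ and $\tau=\infty$. At finite points other than these, $F\ne0$ and $h$ is regular.

At $\tau=\infty$ the two roots of $\Gamma$ have the same slope, so this point is a node by (F3). By (6), a root of $F$ with that slope differs from $Y$ at exactly the order of $\sqrt\Delta$. Hence $h=O(\tau)$ there.

At $\tau=-1$, the ratio $\rho$ is the residue of

$$\frac{g\,dx}{Y^2}=\frac{\tau-1}{\tau+1}\,\frac{d\Delta}{2\Delta},\qquad \frac{d\Delta}{\Delta}=e\,\frac{d\tau}{\tau}-\frac{2Q}{q}\,d\log(\tau^2-\tau_\infty^2),$$

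where $e=2$ or $0$ for the two forms of $\Delta$. Thus $\rho=e+p_1^2/[q(Q-p_1)]$, which is not an integer, and $h$ is regular there.

So $h$ is a polynomial of degree at most one in $\tau$. At the two points at infinity, $K_Y-Y'\sim\mp Q(\alpha_1-\alpha_2)u$. The equation $\mathcal Lh=-K_F$ then shows that $h$ takes opposite values at them, so $h$ is a multiple of $\tau$.

Finally, write $\tau=(Y_1+Y_2)/(Y_1-Y_2)$. On the branch $Y=Y_1$, Eq. (6) gives $\mathcal L\tau=Y_1'-K_1-2K_2=-(f+2K)$. This proves (A). ∎

### C. Equations without a node

Here all curves are small, by a direct version of Carnicer's degree bound [8]. Roots of $F$ can meet only on $y=0$. By (F3), the discriminant of $F$ then vanishes at each point to at most the order of $F(x,0)$. Comparing degrees gives

$$N_F(N_F-1)(Q-p_1)\le N_FQ,$$

so $N_F\le2$.

If $R$ has no pole, then $XR=0$ by (F4), since $X$ vanishes at the origin. Thus $-f$ is a multiple of the cofactor of the small curve, contrary to (F1).

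Hence $R$ has a pole of some order $k$ along $\Gamma$. By Lemma 4, $\Gamma$ is a line satisfying (A). By (F2) and (F4), $k\ge12$. Write $R=R_kw^{-k}+R_{k-1}w^{1-k}+\cdots$ with $w=y-P$. The first two orders of $XR=\text{const}$ are

$$PR_k'=kKR_k,\qquad R_k'+PR_{k-1}'=(k-1)KR_{k-1}.$$

So $h=PR_{k-1}/R_k\in\mathbb C(u)$ satisfies $\mathcal Lh=-kK$. By (A), $h$ is constant, and $K$ is proportional to $f+2K$. This again contradicts (F1).

### D. Equations with a node and no rational first integral

By (F4), $R$ is constant. Let $\mu$ be an eigenvalue at the node. For each $K_F$, and for $f$, the value at the node lies in $\mathbb Q\mu$ and the coefficient of $u$ lies in $\mathbb Q\alpha_1$. These two functionals are independent on $\mathcal A$.

A linear relation among cofactors could thus be taken with integer coefficients, and would give a rational first integral. So there are at most two curves, their cofactors are independent, and the $\gamma_j$ in (4) are rational.

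Cousin, Lins Neto and Pereira [9] showed that Liouvillian integrability without a rational integral forces an invariant curve of small degree. The next lemma is in the same spirit, but must exclude the line at infinity and be uniform in $q$.

We use the following facts of Hodge theory [10] for a smooth variety $\tilde U$.

- Logarithmic 1-forms are closed and inject into $H^1(\tilde U,\mathbb C)$.
- Let $\mathcal H\subset H^1(\tilde U,\mathbb Q)$ be a mixed Hodge substructure. Its logarithmic forms $F^1\mathcal H$ and their complex conjugates span $\mathcal H_{\mathbb C}$.
- The space $F^1\mathcal H$ is the pullback of the invariant forms under a morphism to a semi-abelian variety.

In particular, if $\mathcal H\ne0$ and all of $F^1\mathcal H$ annihilates $X$, that morphism is nonconstant and is constant on trajectories. This gives a rational first integral.

**Lemma 5.** *The residue $\gamma_j$ of a large curve is a nonnegative integer.*

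*Proof.* Put $W=\prod F_j^{\gamma_j}$, and let $r$ be the least common denominator of the $\gamma_j$. Remove from $\mathbb C^2$ the curves whose residue is not an integer $\le0$. Let $\tilde U$ be the cyclic cover of degree $r$ of the complement on which $W$ is single valued.

The form $\Omega=[y\,dy+(fy+g)\,dx]/W$ is closed and regular on the affine surface $\tilde U$. Its class is nonzero. Otherwise Grothendieck's comparison theorem [11] would give an algebraic first integral, and hence a rational one.

Let $\theta$ be a logarithmic form with the character of $W^k$. Since $X$ is tangent to the removed curves, $\theta(X)$ is bounded near their general points. Thus

$$\theta(X)=T\prod_jF_j^{\{k\gamma_j\}},$$

where $T$ is a polynomial and braces denote fractional parts. By (7), $\theta(X)=O(x^q)$ along $y=\xi x^Q$ for general $\xi$. It follows that

$$\theta(X)\ne0\quad\Longrightarrow\quad T\in\mathbb C[x]\ \text{ and }\ \sum_j\{k\gamma_j\}N_{F_j}<1. \tag{13}$$

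Suppose that a large curve has a negative integer residue. Let $\mathcal H$ be the kernel of restriction to the smooth part of its preimage. Then $[\Omega]\in\mathcal H_{\mathbb C}$, because the curve is invariant. Every eigenform $\theta\in F^1\mathcal H$ restricts to zero on that preimage, so $T$ vanishes on the curve. By (13), $\theta(X)=0$. This gives a rational first integral, a contradiction.

Suppose instead that a large curve has residue $\gamma$ with denominator $r'\ge2$. Let $\mathcal H$ be the part of $H^1$ belonging to the faithful characters. It is defined over $\mathbb Q$ and its complexification contains $[\Omega]$, so every faithful character occurs in it. Hence, for each unit $k$ modulo $r$, there is a nonzero logarithmic form with the character of $W^k$ or of $W^{-k}$. By (13), such a form annihilates $X$ whenever $\{k\gamma\}\in[\frac1{12},\frac{11}{12}]$.

If $r'\le12$, this holds for all units, and we get a rational first integral. If $r'>12$, the interval $[r'/12,r'/2]$ contains two distinct units modulo $r'$:

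- for odd $r'$, the two largest powers of 2 below $r'/2$;
- for $r'\equiv2\pmod4$, the numbers $r'/2-2$ and $r'/2-4$;
- for $4\mid r'$, the number $r'/2-1$ and the odd one of $r'/4+1$ and $r'/4+2$.

Lifting to units modulo $r$, we obtain two closed forms with different characters that annihilate $X$. Their ratio is a nonconstant algebraic first integral, again a contradiction. ∎

By (F1), some large curve $F'$ must have a nonzero residue $\gamma'$, and now $\gamma'\ge1$. By (12), $\sum\gamma_jd_{F_j}=2Q-p_1$. So the other curve exists and has a negative residue $\gamma$. By Lemma 5 it is the small curve $\Gamma$, and

$$\gamma K+\gamma'K_{F'}=-f,\qquad \gamma<-5 .$$

In case (A) of Lemma 4, $K_{F'}$ is proportional to $f+2K$. Since $f$ and $K$ are independent, this forces $\gamma=2$.

In case (B), evaluate at the saddle and divide by the tangential eigenvalue. We obtain $(1-\gamma)|\rho|=1-\gamma'\delta$, where $\delta=1$ if $F'$ passes through the saddle and $\delta=0$ otherwise. The left side exceeds $6\cdot\frac9{11}$, and the right side is at most 1. Both cases are impossible.

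### E. Equations with a rational first integral

#### 1. The fibres

Let $H=H_0/H_\infty$, in lowest terms, generate the field of $G$-invariant rational first integrals. All fibres $H_0-cH_\infty$ have one cofactor $K_H$. The general fibre is a curve of degree $N$ in $y$ and of weight $d_H=N(Q-p_1)$.

Write each fibre as $\prod F_j^{m_j}$. Taking the product over all fibres, $\prod F_j^{m_j-1}/H_\infty^2$ is an integrating factor. By (12),

$$2d_H-\sum_j(m_j-1)d_{F_j}=2Q-p_1. \tag{14}$$

Not all equilibria are nodes. Otherwise $g$ would have $2q+1$ simple roots, each with $f^2/g'\ge4$, whereas the residue theorem gives

$$\sum_{g=0}\frac{f^2}{g'}=\frac{k_1^2}{k_3}=4Q+\frac{p_1^2}{Q-p_1}<4(2q+1).$$

By (F3), the general fibre misses any equilibrium that is not a node, so $K_H$ vanishes there. Since $K_H$ has degree one in $u$, these equilibria form a single $G$-orbit $E$.

Suppose that the cofactor of a curve $F$ vanishes at $E$. By (12) it is a rational multiple of $K_H$. A quotient of suitable powers of $F$ and a general fibre is then a function of $H$, so $F$ is the support of a whole fibre. This applies to every curve that misses $E$. By (6), it applies to all curves if $E$ is nilpotent.

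If $E$ is not nilpotent, it is a saddle, since $H$ is a holomorphic first integral there. Its separatrices lie on curves $C,C'$, possibly equal, with multiplicities $m,m'$ in one fibre. The eigenvalue ratio along $C'$ is $\rho=-m/m'$.

Consequently every fibre is a power of a reduced polynomial, except the fibre $mC+m'C'$ when $m\ne m'$. Let $r_1,r_2,\dots$ be those exponents of the powers that exceed 1.

#### 2. The case $f(E)=0$

Here $E$ is nilpotent or $m=m'$, and $K_H$ is a multiple of $f$. Equation (14) becomes

$$d_H\Big[2-\sum_i(1-1/r_i)\Big]=2Q-p_1 .$$

By (F2), the fibre containing $Y_2$ has exponent $r_1\ge12$. The bracket is positive, so the other exponents consist of at most one number, or of the pair $(2,2)$. The bracket is therefore at least $1/r_1$.

The support of that fibre thus has weight at most $2Q-p_1$. It is the small curve, and its cofactor is a multiple of $f$. This contradicts (F1).

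#### 3. The case $m\ne m'$

Equation (14) now reads

$$d_H\Big[\sum_i(1-1/r_i)-1\Big]=d_C+d_{C'}-(2Q-p_1).$$

By (F1), one of $C,C'$ is large, so the right side is positive. A positive value of the bracket is at least $1/6$. At most one of the two curves contains $Y_2$, so

$$N\le6\,(N_C+N_{C'}-2). \tag{15}$$

The next lemma is a variant of the multisection inequality of Huang, Liu and Zhang [12, Theorem 3.1], and rests on the same use of the Hodge index theorem. We prove the form that we need.

**Lemma 6.** $N_CN_{C'}\le N$.

*Proof.* Compactify the plane to the ruled surface with charts $(x,y)$ and $(1/x,\xi)$. The line $x=\infty$ and the section $y=\infty$ are invariant. The singular points of the foliation are the equilibria, $A_1$, $A_2$, and the saddle where this line and section meet.

At $A_1$ and at each node, make the weighted blow-up that separates the separatrices. Let $\Sigma$ be the quotient of the result by $G$. It has only quotient singularities, and $H:\Sigma\to\mathbb P^1$ is a morphism. The exceptional curves lie in no fibre.

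The line and section at infinity meet only one other component of their fibre, namely the one containing $Y_2$. Hence the fibre through $E$ splits as $Z_1+Z_2$, where $Z_1\ge mC$ and $Z_2\ge m'C'$ meet only at $E$. Since $E$ has at most $q$ points before taking the quotient, $0<Z_1\cdot Z_2\le mm'$.

Let $V$ be the image of a general line $x=\text{const}$. Then $V^2=0$ and $H|_V$ has degree $N$. The curve $V$ is transverse to the reduced fibres, except for one simple tangency at $y=0$.

Let $B\to\mathbb P^1$ be the Galois closure of $H|_V$, of degree $n$, and take the normalization of $\Sigma\times_{\mathbb P^1}B$. The preimage of $V$ is a sum of sections $\sigma_1,\dots,\sigma_N$ lying in the smooth locus.

At a transverse point, $H$ is locally a power of a coordinate, and normalization separates the sections. At the tangency, choose coordinates with $H=s+t^2$ and $V=\{s=0\}$. If $B$ has ramification index $2l$ there, then over each of $n/(2l)$ points two sections meet with multiplicity $l$. So $\sum_{i<j}\sigma_i\cdot\sigma_j=n/2$. Since $(\sum\sigma_i)^2=0$, we get $\sum\sigma_i^2=-n$ and

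$$-\sum_{i<j}(\sigma_i-\sigma_j)^2=Nn. \tag{16}$$

Let $k$ be the ramification index of $B$ over the fibre $Z_1+Z_2$. For each of the $n/k$ points $b$ above it, let $kZ_b$ be the part over $b$ of the pullback of $Z_1$. Then $Z_b^2=-Z_1\cdot Z_2/k$. Exactly $V\cdot Z_1$ sections have $\sigma_i\cdot Z_b=1$, and the other $V\cdot Z_2$ have $\sigma_i\cdot Z_b=0$.

By the Hodge index theorem, the intersection form is negative semidefinite on classes orthogonal to a fibre. Hence

$$-(\sigma_i-\sigma_j)^2\ge\sum_b\frac{[(\sigma_i-\sigma_j)\cdot Z_b]^2}{-Z_b^2}.$$

Summing over pairs and using (16) gives $(V\cdot Z_1)(V\cdot Z_2)\le N\,Z_1\cdot Z_2$. The left side is at least $mm'N_CN_{C'}$, and the right side is at most $mm'N$. ∎

Lemma 6 and (15) cannot both hold if $N_C,N_{C'}\ge13$. So one of the two curves, say $C'$, is the small curve, and $C$ is large.

The cofactor $K_H$ vanishes at $E$ and $K_C$ does not, so they are not proportional. This excludes case (A) of Lemma 4. In case (B), $C'$ is a line, and the saddle of that lemma belongs to $E$. Thus $m/m'\ge9/11$.

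But (15) gives $mN_C\le N\le6(N_C-1)$, so $m\le5$. By (F2), $m'\ge12$. This is the final contradiction.

### F. Summary of results

For rational $0<p_1<q/12$, Subsections C, D and E exclude every integrable equation outside (II) and (III). Together with Secs. II B and III, this proves Theorem 1. ∎

## V. THE EXCEPTIONAL INDEX $p_1=q/2$

To prove Proposition 2, write the last term of (2) as $-\mu x^{q+1}$, and put

$$w=\frac{\dot x}{x}-\alpha u-\beta,\qquad \zeta=\frac{(q+2)w^2}{2\mu u},\qquad \delta=\frac1{q+2}.$$

Then

$$\dot w=-w^2+\tfrac q2(\alpha u+\beta)w+\mu u,\qquad \dot\zeta=(q+2)\,w\,(1-\zeta).$$

Eliminating $t$ and $u$ gives the Riccati equation

$$\zeta(1-\zeta)\frac{dw}{d\zeta}=\frac{q\alpha}{4\mu}w^2+\Big(\frac12-\delta\zeta\Big)w+\frac{q\beta\delta}{2}\,\zeta .$$

The substitution $w=-4\mu\,\zeta(1-\zeta)\phi'/(q\alpha\phi)$ turns it into

$$\zeta(1-\zeta)\phi''+\Big[\frac12-(2-\delta)\zeta\Big]\phi'+\frac{c}{1-\zeta}\,\phi=0,\qquad c=\frac{q^2\alpha\beta\delta}{8\mu}.$$

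The series $\phi=\sum_{i\ge0}a_i(1-\zeta)^{-i}$ is a solution when

$$(i+1)(i+\delta)\,a_{i+1}=\big[i(i-\tfrac12+\delta)+c\big]a_i .$$

For the value of $\mu$ in (2) we have $c=-j(j-\frac12+\delta)$, so the series terminates. The Riccati equation therefore has a rational solution and is integrable by quadratures.

In (2), $k_1\neq0$ and $\lambda_1/k_2^2=2(q+2)/(q+4)^2$. Family (II) would require $(3q+4)^2=Q(q+4)^2$, and family (III) would require $2(q+2)^3=Q(q+4)^2$. Neither holds for $q>0$. ∎

We include these equations to show that the list in [1] is incomplete at this index. We claim no priority for them at $q=1,2$, where the equation has been studied extensively [3].

## VI. DISCUSSION AND CONCLUSIONS

For every positive integer $q$ and $k_3\ne0$, we have answered the completeness question of [1] for all but finitely many values of $k_1^2/k_3$. The answer covers both autonomous Liouvillian integrals and time-dependent Darboux integrals. For nonresonant indices it is a special case of Demina's classification [2], which also treats $k_3=0$ and $p_1=p_2=0$. The new content lies in the resonant indices, above all in the range treated in Sec. IV.

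No degree bound for first integrals could have replaced that section. Family (II) has the integral $(y-P_1)^{\alpha_1}(y-P_2)^{-\alpha_2}$, and at the resonances this yields rational integrals of arbitrarily large degree. The proof instead produces one invariant curve of degree at most two in $\dot x$, and uses it to constrain all other cofactors.

We have not classified the integrable equations at the nonzero indices in $q\mathcal E_q$, and we have not treated nonintegral $q$. The set $\mathcal E_q$ is probably far from minimal. Smith's family and Proposition 2 show that $1$ and $1/2$ cannot be removed from it.

## References

[1] V. K. Chandrasekar, S. N. Pandey, M. Senthilvelan and M. Lakshmanan, J. Math. Phys. **47**, 023508 (2006); arXiv:nlin/0511030.

[2] M. V. Demina, *Integrability and solvability of polynomial Liénard differential systems*, Stud. Appl. Math. **150**, 755 (2023); arXiv:2110.14306.

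[3] M. V. Demina and D. I. Sinelshchikov, Symmetry **11**, 1378 (2019); J. Geom. Phys. **165**, 104215 (2021).

[4] R. A. Smith, J. London Math. Soc. **36**, 33 (1961).

[5] M. F. Singer, Trans. Amer. Math. Soc. **333**, 673 (1992).

[6] C. Christopher, Electron. J. Differential Equations **1999**, No. 49.

[7] H. Davenport, *On $f^3(t)-g^2(t)$*, Norske Vid. Selsk. Forh. **38**, 86 (1965).

[8] M. M. Carnicer, Ann. of Math. **140**, 289 (1994).

[9] G. Cousin, A. Lins Neto and J. V. Pereira, *Toward effective Liouvillian integration*, Ann. Sci. Éc. Norm. Supér. **55** (2022).

[10] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS **40**, 5 (1971); **44**, 5 (1974).

[11] A. Grothendieck, Publ. Math. IHÉS **29**, 95 (1966).

[12] B. Huang, K. Liu and L. Zhang, *The Poincaré problem for rational first integrals*, arXiv:2612.32200 (2026).
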